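\documentclass[paper=A4, DIV=12, numbers=noenddot]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Veech groups of non-abelian covers \\ of the Chamanara surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

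\begin{abstract}
We determine which finite covers of the Chamanara surface have a Veech group of finite index in that of the base, with no assumption on the cover. For abelian covers, it is known that this happens as soon as a power of one hyperbolic element $H$ lifts. We prove that this criterion is valid for a monodromy group $G$ exactly when $G$ is a $2$-Engel group, so that it fails already in degree $3$. In general, the index is finite if and only if a power of every conjugate of $H$ lifts, and no finite set of elements can take the place of this conjugacy class. We also show that every non-abelian finite simple group is the deck group of a cover whose Veech group has finite index.
\end{abstract}

A \emph{translation surface} is a surface with an atlas whose changes of coordinates are translations. The derivatives of its orientation-preserving affine homeomorphisms form its \emph{Veech group}. For compact translation surfaces, passing to a finite cover changes the Veech group only up to commensurability~\cite{GJ}. This rests on the finite generation of the fundamental group, and it fails for surfaces of infinite type.

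A basic example of infinite type and finite area is the \emph{Chamanara surface} $X$ from~\cite{Cha}. Its Veech group $\Gamma(X)$ is generated by $-\Id$ and two parabolic elements $P_1,P_2$, and it contains $H=\left(\begin{smallmatrix}2&0\\0&1/2\end{smallmatrix}\right)$. Hooper and Trevi\~no~\cite{HT} studied the finite covers of $X$ through the action of $H$ on their monodromy. Artigiani, Randecker, Sadanand, Valdez, and Weitze-Schmith\"usen~\cite{ARSVW} proved that $\Gamma(Y)\subseteq\Gamma(X)$ for every cover $Y\to X$, and they characterized the abelian covers for which the index is finite.

To state their result, we say that $M\in\Gamma(X)$ \emph{virtually lifts} to $Y$ if $M^k\in\Gamma(Y)$ for some $k\geq1$. Their main theorem \cite[Theorem~3]{ARSVW} says that, for a finite normal cover with \emph{abelian} deck group, $\Gamma(Y)$ has finite index in $\Gamma(X)$ if and only if $H$ virtually lifts. Our first result treats all finite covers, normal or not. It involves an explicit non-trivial normal subgroup $\cR$ of $\pi_1(X)$, see Definition~\ref{def:R}.

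\begin{thm}[Finite index for arbitrary covers]\label{thm:all}
For every finite connected cover $Y\to X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma(Y)$ has finite index in $\Gamma(X)$.
\item[(ii)] Every conjugate of $H$ in $\Gamma(X)$ virtually lifts to $Y$.
\item[(iii)] $H$ virtually lifts to $Y$ and $\cR\subseteq\pi_1(Y)$.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:algorithm} turns this into a finite computation. One might hope that $H$ alone always suffices. We disprove this and find the exact range in which it is true. A group is \emph{$2$-Engel} if each of its elements commutes with all of its own conjugates. Examples are the nilpotent groups of class at most $2$ and the groups of exponent $3$. For a prime $p$, we map $\Gamma(X)$ onto $\ZZ/p*\ZZ/p$ by killing $-\Id$, $P_1^p$, and $P_2^p$.

\begin{thm}[When one element suffices]\label{thm:engel}
For a finite group $G$, the following are equivalent.
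\begin{enumerate}
\item[(i)] $G$ is $2$-Engel.
\item[(ii)] If $H$ virtually lifts to a finite cover $Y$ with monodromy group $G$, then $\Gamma(Y)$ has finite index in $\Gamma(X)$.
\end{enumerate}
If $G$ is $2$-Engel, then (ii) holds with $M\in\Gamma(X)$ in place of $H$ if and only if $M$ has infinite order in $\ZZ/p*\ZZ/p$ for every prime $p$ dividing $|G|$.
\end{thm}

The smallest counterexample to the criterion has degree $3$, see Example~\ref{exa:S3}. The criterion cannot be repaired by testing finitely many further elements, even in bounded degree. So the infinite set in Theorem~\ref{thm:all}(ii) is necessary.

\begin{thm}[No finite set of elements suffices]\label{thm:nofinite}
For every finite set $S\subset\Gamma(X)$, there is a normal cover $Y\to X$, whose deck group is dihedral of order $16$, such that every element of $S$ virtually lifts to $Y$ and $\Gamma(Y)$ has infinite index in $\Gamma(X)$.
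\end{thm}

Finally, covers with a Veech group of finite index are by no means confined to nilpotent monodromy.

\begin{thm}[Realizing deck groups]\label{thm:deck}
Every finite group generated by involutions is the deck group of a normal cover $Y\to X$ with $[\Gamma(X):\Gamma(Y)]<\infty$. This includes all symmetric groups and all non-abelian finite simple groups.
\end{thm}

The proofs use the inclusion $\Gamma(Y)\subseteq\Gamma(X)$ from~\cite{ARSVW}, but not the theorem on abelian covers. We write $P_1$ and $P_2$ as infinite braids by the classical method of Birman and Hilden. They then act on sequences of group elements by a local rule, which is translation invariant except at the first entries. The subgroup $\cR$ is the obstruction to removing this exception by continuing the sequence to the left. The description of two multitwists by the intersection graph of their curves is due to Thurston and, for infinite graphs, to Hooper~\cite{Hoo}.

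\paragraph{Outline}
We derive the braid description in Section~\ref{sec:surface} and the action on monodromy in Section~\ref{sec:action}. Theorem~\ref{thm:all} is proven in Section~\ref{sec:all} and Theorem~\ref{thm:engel} in Section~\ref{sec:engel}. In Section~\ref{sec:braids}, we build covers from finite braids and obtain Theorems~\ref{thm:nofinite} and~\ref{thm:deck}.

\section{The Chamanara surface as a double cover of the plane}\label{sec:surface}

On the boundary of the unit square, consider for $k\geq1$ the open segments
\[
a_k=\{1\}\times(2^{-k},2^{1-k}),\qquad b_k=(1-2^{1-k},1-2^{-k})\times\{0\}.
\]
Glue each of them by a translation to its image under the rotation by $\pi$ about the center, and remove the remaining boundary points. The result is $X$. We use the following facts from \cite{Cha,HR}, see also \cite[Section~1]{ARSVW}. The derivative identifies the affine group $\Aff(X)$ with $\Gamma(X)=\Gamma_0\times\{\pm\Id\}$, where $\Gamma_0$ is freely generated by
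\[
P_1=\begin{pmatrix}4&-3\\3&-2\end{pmatrix},\qquad P_2=\begin{pmatrix}4&-3/2\\6&-2\end{pmatrix}.
\]
The map $P_1$ is a single Dehn twist in each cylinder of slope $1$. The map $P_2$ is a triple Dehn twist in the middle cylinder of slope $2$ and a single one in the other cylinders of slope $2$. All these twists have the same handedness. We put $T=P_1P_2=-H$.

Let $W=\langle x_1,x_2,\ldots\mid x_j^2=1\rangle$ and let $F\leq W$ be the subgroup of words of even length. It is free on the elements $y_j=x_jx_{j+1}$, $j\geq1$. The Artin automorphism $\sigma_j$ of $W$ is given by
\[
\sigma_j(x_j)=x_jx_{j+1}x_j,\qquad \sigma_j(x_{j+1})=x_j,
\]
and it fixes the other generators. We define
\[
A=\sigma_2\sigma_4\sigma_6\cdots,\qquad B=\sigma_1^3\sigma_3\sigma_5\cdots .
\]
The factors in each product commute, and each generator is moved by at most one of them. For $j\in\ZZ$, write $C_j=A$ if $j$ is even and $C_j=B$ if $j$ is odd. Then $C_j(y_j)=y_j$ for all $j\geq1$, and
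\begin{equation}\label{eq:rule}
A(y_1)=y_1y_2^{-1},\qquad B(y_2)=y_1^3y_2y_3^{-1},\qquad C_{j+1}(y_j)=y_{j-1}y_jy_{j+1}^{-1}\quad(j\geq3).
\end{equation}

\begin{prop}[The parabolic generators as braids]\label{prop:braids}
There is an isomorphism $\pi_1(X)\cong F$ under which $P_1^{-1}$ and $P_2^{-1}$ induce $A$ and $B$, up to inner automorphisms of $F$.
\end{prop}

\begin{proof}
Let $\iota$ be the rotation by $\pi$. Its fixed points are the center $p_1$ of the square, the midpoints $p_{2k}=(1-3\cdot2^{-k-1},0)$ of the $b_k$, and the midpoints $p_{2k+1}=(1,3\cdot2^{-k-1})$ of the $a_k$. The quotient $X/\iota$ arises from the triangle below the diagonal by folding the diagonal and each $a_k$ and $b_k$ at its midpoint. It is a non-compact simply connected surface, hence a plane.

The segment $[p_j,p_{j+1}]$ has slope $1$ for even $j$ and slope $2$ for odd $j$. Its preimage in $X$ is the core curve of an $\iota$-invariant cylinder $Z_j$. The $Z_j$ are exactly the cylinders of slopes $1$ and $2$, and $Z_1$ is the middle one of slope $2$. The segments form a properly embedded ray in $X/\iota$. Hence there is a homeomorphism $X/\iota\to\CC$, of either orientation, which sends $[p_j,p_{j+1}]$ to $[j,j+1]$ for all $j$.

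The cylinders form a locally finite family. By an $\iota$-equivariant isotopy inside each of them, we can concentrate the twists near the core curves. A Dehn twist in $Z_j$ covers the half twist about $[j,j+1]$, see \cite[Section~9.4]{FM}. Take a base point in the lower half plane, away from the twists, and let $x_j$ be the standard loop around $j$. This identifies the orbifold fundamental group of $X/\iota$ with $W$, and $\pi_1(X)$ with $F$. By Artin's formula, the half twist induces $\sigma_j$ or $\sigma_j^{-1}$ according to its handedness. All twists have the same handedness, so one of the two orientations gives the claim.
\end{proof}

\section{Action of the Veech group on monodromy}\label{sec:action}

Let $G$ be a finite group. The free group $\Gamma_0$ acts on $\Hom(F,G)$ from the left by
\[
P_1\cdot\rho=\rho\circ A,\qquad P_2\cdot\rho=\rho\circ B .
\]
A connected cover $Y\to X$ of degree $d$ has a monodromy homomorphism $\rho\colon F\to S_d$, whose image is the \emph{monodromy group}. Every surjection $F\to G$ is the monodromy of a normal cover with deck group $G$.

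\begin{lem}[Veech group and stabilizer]\label{lem:stab}
If $Y$ has monodromy $\rho$, the stabilizer of $\rho$ in $\Gamma_0$ is a subgroup of finite index in $\Gamma(Y)$.
\end{lem}

\begin{proof}
By \cite[Corollary~2.4]{ARSVW}, $\Gamma(Y)$ consists of the elements of $\Gamma(X)$ whose affine map lifts to $Y$. By Proposition~\ref{prop:braids} and covering theory, $\gamma\in\Gamma_0$ lifts if and only if $\gamma\cdot\rho$ is conjugate to $\rho$ in $S_d$. There are only finitely many such conjugates.
\end{proof}

Thus $\Gamma(Y)$ has finite index if and only if $\rho$ has a finite orbit. Likewise, $H$ virtually lifts if and only if $\rho$ is fixed by a positive power of $T$, in which case we call $\rho$ \emph{$T$-periodic}. Such points are easy to list. Put $u_k=(BA)^k(y_1)$ for $k\in\ZZ$ and $F_n=\langle y_1,\ldots,y_n\rangle$.

\begin{lem}[A basis on which $T$ is the shift]\label{lem:shift}
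The first $n$ terms of $u_0,u_{-1},u_1,u_{-2},u_2,\ldots$ form a basis of $F_n$. Consequently:
\begin{enumerate}
\item[(a)] Sending $\rho$ to its \emph{shift vector} $(\rho(u_k))_{k\in\ZZ}$ is a bijection $\Hom(F,G)\to G^{\ZZ}$ which turns $T$ into the shift.
\item[(b)] Every homomorphism $F_n\to G$ extends to a unique $\rho$ which is fixed by $T^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that an element has level $n$ if it lies in $F_{n-1}y_n^{\pm1}F_{n-1}$. By \eqref{eq:rule}, $C_{n+1}^{\pm1}$ preserves $F_{n-1}$ and takes level $n$ to level $n+1$. As $B(y_1)=y_1$, it follows that $u_k$ has level $2k+1$ for $k\geq0$ and $u_{-k}$ has level $2k$ for $k\geq1$. This proves the first claim. Now (a) follows from $T\cdot\rho=\rho\circ BA$, and (b) holds because our basis of $F_n$ consists of $n$ consecutive $u_k$.
\end{proof}

We compare \eqref{eq:rule} with its translation invariant version.

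\begin{definition}[The action on the line]
The group $\Gamma_0$ acts on $G^{\ZZ}$ as follows. The generator $P_1$ replaces $z_j$ by $z_{j-1}z_jz_{j+1}^{-1}$ for all odd $j$ and keeps the other entries. The generator $P_2$ does the same for all even $j$. For $\rho\in\Hom(F,G)$, we put
\[
\hat\rho=\bigl(\rho(y_1)^3,\rho(y_2),\rho(y_3),\ldots\bigr).
\]
\end{definition}

By \eqref{eq:rule}, if $z\in G^{\ZZ}$ satisfies $z_j=\hat\rho_j$ for all $j\geq1$, then
\begin{equation}\label{eq:compare}
(P_iz)_j=\bigl(\widehat{P_i\cdot\rho}\bigr)_j\qquad\text{for } i=1,2\text{ and all } j\geq2 .
\end{equation}
We call a sequence \emph{periodic} if $z_{j+N}=z_j$ for some $N\geq1$ and \emph{all} of its indices $j$. Two periodic sequences that agree for large $j$ are therefore equal. For even $N$, the $N$-periodic elements of $G^{\ZZ}$ form a finite $\Gamma_0$-invariant set.

\begin{lem}[Periodicity in time implies periodicity in space]\label{lem:sideways}
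If $T^n$ fixes $z\in G^{\ZZ}$, then $z$ is periodic. If $T^n$ fixes $\rho\in\Hom(F,G)$, then $\hat\rho$ is periodic. In both cases, there is an even period $N\leq2|G|^{2n}$.
\end{lem}

\begin{proof}
Define $U_j\in G^{\ZZ/n}$ by letting $U_j(k)$ be the $j$-th entry of $T^kz$, respectively of $\widehat{T^k\cdot\rho}$. As $T$ applies first $P_2$ and then $P_1$, we have
\[
U_j(k+1)=\begin{cases}U_{j-1}(k)\,U_j(k)\,U_{j+1}(k)^{-1},& j\text{ even},\\ U_{j-1}(k+1)\,U_j(k)\,U_{j+1}(k+1)^{-1},& j\text{ odd}.\end{cases}
\]
This holds for all $j$ in the first case and for $j\geq2$ in the second. Each relation can be solved uniquely for $U_{j+1}$ and also for $U_{j-1}$. Hence $(U_{2i+1},U_{2i+2})$ is the image of $(U_{2i-1},U_{2i})$ under a permutation of a set of size $|G|^{2n}$, and this permutation does not depend on $i$.
\end{proof}

\section{Characterization of finite index for arbitrary covers}\label{sec:all}

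We now try to continue $\hat\rho$ to the left by universal words. For $j\geq2$, we have $C_j(x_{j+1})=x_j$, which suggests the following definition.

\begin{definition}[The subgroup $\cR$]\label{def:R}
Put $s_j=x_j$ for $j\geq2$ and, recursively, $s_j=C_j(s_{j+1})$ for $j\leq1$. For $j\in\ZZ$, let
\[
w_j=s_js_{j+1}\in F,\qquad r_j=C_j(w_j)\,w_j^{-1}\in F .
\]
We define $\cR$ as the normal closure in $F$ of the images of all $r_j$ under the group $\langle A,B\rangle$.
\end{definition}

Each $s_j$ is an involution in $W\setminus F$. Since $s_1=y_1^3x_2$, we have $w_1=y_1^3$ and $w_j=y_j$ for $j\geq2$. Hence $\hat\rho=(\rho(w_j))_{j\geq1}$, and $r_j=1$ for $j\geq1$. We write $[a,b]=aba^{-1}b^{-1}$.

\begin{lem}[Properties of the relators]\label{lem:relators}
For every $j\in\ZZ$, the following hold.
\begin{enumerate}
\item[(a)] Conjugation by some element of $W\setminus F$ inverts $r_j$.
\item[(b)] $C_j(w_{j+1})=r\,w_jw_{j+1}w_{j+2}^{-1}$, where $r$ is conjugate in $F$ to $r_{j+2}^{-1}$.
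\item[(c)] $r_0$ is conjugate in $F$ to $[c,dcd^{-1}]$, where $d=y_1$ and $c=y_2^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
From $s_j=w_js_{j+1}$ we get $C_j(s_j)=r_j\,s_js_{j+1}s_j$. So $r_j$ is the product of the involutions $C_j(s_j)$ and $s_js_{j+1}s_j$, and both invert it. This is (a). As $C_j=C_{j+2}$, we also get
\[
C_j(w_{j+1})=s_j\cdot r_{j+2}\,s_{j+2}s_{j+3}s_{j+2}=(s_jr_{j+2}s_j)\,w_jw_{j+1}w_{j+2}^{-1},
\]
and (b) follows from (a).

For (c), put $c_i=d^icd^{-i}$. We have $A(d)=dc$ and $A(c)=c$. As $r_2=1$, part (b) gives $w_0=(dc)^3c^{-1}d^{-3}=c_1c_2$. Moreover, $A(c_1)=c_1$ and $A(c_2)=c_1c_2c_1^{-1}$. Therefore $r_0=c_1[c_1,c_2]c_1^{-1}$, and $[c_1,c_2]=d\,[c,dcd^{-1}]\,d^{-1}$.
\end{proof}

\begin{prop}[Finite orbits]\label{prop:finite}
Let $\rho\in\Hom(F,G)$ have the $\Gamma_0$-orbit $\mathcal O$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal O$ is finite.
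\item[(b)] Every element of $\mathcal O$ is $T$-periodic.
\item[(c)] The sequence $\hat\mu$ is periodic for every $\mu\in\mathcal O$.
\item[(d)] $\rho$ is $T$-periodic and $\rho(\cR)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lem:sideways}.

Assume (c). For $\mu\in\mathcal O$, let $z(\mu)\in G^{\ZZ}$ be the periodic extension of $\hat\mu$. The periodic sequences $z(P_i\cdot\mu)$ and $P_iz(\mu)$ agree for $j\geq2$ by \eqref{eq:compare}, so they are equal. Hence $\mu\mapsto z(\mu)$ is equivariant, and it takes finitely many values. As $\mu$ is determined by $z(\mu)$ and $\mu(y_1)$, we obtain (a). In particular, $\rho$ is $T$-periodic.

To obtain (d), we show by downward induction on $j$ that
\[
\mu(w_j)=z(\mu)_j\quad\text{and}\quad\mu(r_j)=1\qquad\text{for all }\mu\in\mathcal O .
\]
This is true for $j\geq1$. Suppose that it holds for all indices larger than $j$. Let $P\in\{P_1,P_2\}$ be the generator with $P\cdot\mu=\mu\circ C_j$, and write $z=z(\mu)$. By equivariance and Lemma~\ref{lem:relators}(b),
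\[
z_jz_{j+1}z_{j+2}^{-1}=(Pz)_{j+1}=\mu(C_j(w_{j+1}))=\mu(w_j)\,z_{j+1}z_{j+2}^{-1}.
\]
So $\mu(w_j)=z(\mu)_j$ for every $\mu\in\mathcal O$. Applying this to $P\cdot\mu$ gives $\mu(C_j(w_j))=(Pz)_j=z_j$, that is, $\mu(r_j)=1$. Thus all elements of $\mathcal O$ kill all $r_j$, which means $\rho(\cR)=1$.

Finally, assume (d). Then every $\mu\in\mathcal O$ kills all $r_j$. By Lemma~\ref{lem:relators}(b), the map $\mu\mapsto(\mu(w_j))_{j\in\ZZ}$ is equivariant on $\mathcal O$. The image of $\rho$ is fixed by a power of $T$, so it is periodic by Lemma~\ref{lem:sideways}. Its translates under $\Gamma_0$ are then periodic too, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\rho$ be the monodromy of $Y$. By Lemma~\ref{lem:stab}, conditions (i) and (ii) are (a) and (b) of Proposition~\ref{prop:finite}. The kernel of $\rho$ is the largest normal subgroup of $F$ inside $\pi_1(Y)$, so (iii) is (d).
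\end{proof}

For a given cover, the criterion can be checked in finitely many steps. For even $N$, let $\cP_N$ be the set of $\mu\in\Hom(F,G)$ such that $\hat\mu$ is $N$-periodic. It has $|G|^N$ elements, parametrized by $g_j=\mu(y_j)$ for $1\leq j\leq N$.

\begin{cor}[Algorithmic version]\label{cor:algorithm}
If $T^n$ fixes $\rho$, then $\rho\in\cP_N$ for some even $N\leq2|G|^{2n}$, and the orbit of $\rho$ is finite if and only if it stays in $\cP_N$. The set $\cP_N$ is invariant under $P_2$. For $\mu\in\cP_N$, we have $P_1\cdot\mu\in\cP_N$ if and only if $g_N=g_1g_2^{-1}g_1g_2^{-1}g_1^{-2}$.
\end{cor}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:sideways} and the equivariance of $\mu\mapsto z(\mu)$ in the proof above. By \eqref{eq:compare}, only the entry $j=1$ has to be checked for the rest. The generator $P_2$ does not change it. For $P_1$, the condition is $(g_1g_2^{-1})^3=g_Ng_1^3g_2^{-1}$.
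\end{proof}

\begin{cor}[Failure of residual finiteness]
The affine group of the universal cover of $X$ is not residually finite.
\end{cor}

\begin{proof}
By \cite[Lemma~2.2 and Proposition~2.3]{ARSVW}, this group is an extension of $\Gamma(X)$ by $\pi_1(X)$. A normal subgroup of finite index meets $\pi_1(X)$ in the fundamental group of a finite cover to which all of $\Gamma(X)$ lifts. By Theorem~\ref{thm:all}, it contains $r_0\neq1$.
\end{proof}

\section{Special case of $2$-Engel groups}\label{sec:engel}

By Lemma~\ref{lem:relators}(c), the first relator is the $2$-Engel word. We show that all other relators vanish in $2$-Engel groups as well. The following lemma will be used again in Section~\ref{sec:braids}.

\begin{lem}[Reflection at a wall]\label{lem:reflection}
Let $D_j$, $j\in\ZZ$, be automorphisms of a group which depend only on the parity of $j$. Let $t_j$ be elements with $t_j^2=1$ and $D_j(t_{j+1})=t_j$ for all $j\in\ZZ$. Call $j$ \emph{regular} if $D_j$ fixes $t_jt_{j+1}$. Suppose that $t_k=t_{k+1}$. Then $k$ is regular and, for every $L\geq1$, the indices $k+1,\ldots,k+L$ are all regular if and only if $k-1,\ldots,k-L$ are.
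\end{lem}

\begin{proof}
We may assume $k=0$, and $0$ is regular because $t_0t_1=1$. Replacing $t_j$ by $t_{1-j}$ and $D_j$ by $D_j^{-1}$ exchanges the two implications. So suppose that $1,\ldots,L$ are regular, and put $q_i=t_1\cdots t_i$ and $q_0=1$. For $1\leq i\leq L$, the automorphism $D_i$ fixes $q_{i-1}$ and $q_{i+1}$. Indeed, these are products of pairs $t_lt_{l+1}$ with $l\equiv i\pmod 2$ and $1\leq l\leq i$, preceded by $t_1$ if $i$ is even, and $D_0(t_1)=t_0=t_1$.

We claim that $t_{-i}=q_{i+1}q_i^{-1}$ for $0\leq i\leq L$. This holds for $i=0$, and inductively
\[
t_{-i}=D_i(q_iq_{i-1}^{-1})=D_i(q_{i+1}t_{i+1}q_{i-1}^{-1})=q_{i+1}t_iq_{i-1}^{-1}=q_{i+1}q_i^{-1}.
\]
Hence $t_{-i}t_{-i+1}=q_{i+1}q_{i-1}^{-1}$, which is fixed by $D_{-i}=D_i$.
\end{proof}

Let $F'=[F,F]$, and let $F^3$ be the subgroup generated by all cubes.

\begin{lem}[Class $2$ and exponent $3$]\label{lem:twocases}
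We have $\cR\subseteq[F',F]\cap F^3$.
\end{lem}

\begin{proof}
Both subgroups are characteristic in $F$, so it is enough to show that they contain all $r_j$. In $W/F^3$, we have $s_1=y_1^3x_2=s_2$, and every $j\geq1$ is regular for the sequence $(s_j)$. By Lemma~\ref{lem:reflection}, every $j\in\ZZ$ is regular. This says that $r_j\in F^3$.

Next, we work additively in $F/F'$, where $(A-1)^2=(B-1)^2=0$ by \eqref{eq:rule}. Suppose that $r_{j+2}=0$ in this group. Then $(C_j-1)w_{j+2}=0$, and Lemma~\ref{lem:relators}(b) gives $w_j=(C_j-1)w_{j+1}+w_{j+2}$. Hence $r_j=(C_j-1)w_j=0$. By downward induction, all $r_j$ lie in $F'$.

Every element of $W\setminus F$ acts by conjugation as $-1$ on $F/F'$. It therefore acts trivially on the torsion-free group $F'/[F',F]\cong\bigwedge^2(F/F')$. By Lemma~\ref{lem:relators}(a), the class of $r_j$ in this group equals its own inverse, so it is trivial.
\end{proof}

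We need two classical results. Every $2$-Engel group is nilpotent of class at most $3$, see \cite{Lev} or \cite[Section~12.3]{Rob}. The free group of exponent $3$ on $n$ generators is $2$-Engel and has order $3^{n+\binom n2+\binom n3}$, see \cite{LW}.

\begin{prop}[The laws imposed by $\cR$]\label{prop:laws}
If $G$ is $2$-Engel, every homomorphism $F\to G$ kills $\cR$.
\end{prop}

\begin{proof}
Let $E_n$ be the largest $2$-Engel quotient of $F_n$, and let $K$ be the third term of its lower central series. As $E_n$ has class at most $3$, the commutator $[[a,b],c]$ is trilinear. It is alternating by the $2$-Engel law, and then its cube is trivial by the Jacobi identity. Thus $|K|\leq3^{\binom n3}$.

The group $K$ maps onto the third term of the lower central series of $F_n/F_n^3$. The first two quotients of this series have orders at most $3^n$ and $3^{\binom n2}$, so the third term has order at least $3^{\binom n3}$. Hence $K$ injects into $F_n/F_n^3$, and $[F_n',F_n]\cap F_n^3$ maps trivially to $E_n$. Every element of $[F',F]\cap F^3$ lies in such a subgroup for large $n$, so Lemma~\ref{lem:twocases} completes the proof.
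\end{proof}

To treat elements other than $H$, we let the adjacency operator act on homology, in the spirit of \cite{Hoo}.

\begin{lem}[Monodromy of prime order]\label{lem:linear}
The action of $\Gamma_0$ on $\Hom(F,\FF_p)$ factors through $\ZZ/p*\ZZ/p$. If $M\in\Gamma_0$ has infinite order in this quotient, every fixed point of $M$ has a finite $\Gamma_0$-orbit.
\end{lem}

\begin{proof}
On $V=(F/F')\otimes\FF_p$, put $a=A-1$ and $b=B-1$. As $a^2=b^2=0$, we have $A^p=B^p=1$, and $\lambda=ab+ba$ commutes with $A$ and $B$. By \eqref{eq:rule}, $\lambda y_j$ is $y_{j+2}$ plus a combination of $y_i$ with $i\leq j$. So $V$ is a free $\FF_p[\lambda]$-module with basis $y_1,y_2$. From $ay_1=-y_2$ and $by_2=-bay_1=-\lambda y_1$, we get
\[
A=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad B=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix}.
\]
The matrix $m$ by which $M$ acts is conjugate to $A^{i_1}B^{j_1}\cdots A^{i_k}B^{j_k}$, with $k\geq1$ and all exponents non-zero modulo $p$. Its trace has the leading term $i_1j_1\cdots i_kj_k\lambda^k$. Since $m+m^{-1}=\tr m$, a functional fixed by $m$ vanishes on $(\tr m-2)V$. This subspace is invariant and has finite codimension, so only finitely many functionals vanish on it.
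\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engel}]
By Propositions~\ref{prop:finite} and~\ref{prop:laws}, (i) implies (ii). If $G$ is not $2$-Engel, choose $c,d\in G$ with $[c,dcd^{-1}]\neq1$. By Lemma~\ref{lem:shift}(b), there is a surjective $T$-periodic $\rho\colon F\to G$ with $\rho(y_1)=d$ and $\rho(y_2)=c^{-1}$. Then $\rho(r_0)\neq1$, so the orbit of $\rho$ is infinite and (ii) fails.

Now let $G$ be $2$-Engel, hence nilpotent. After squaring $M$, we may assume $M\in\Gamma_0$. If $Z\leq G$ is central and $\zeta\in\Hom(F,Z)$, then the pointwise product $\rho\zeta$ is a homomorphism, and $\gamma\cdot(\rho\zeta)=(\gamma\cdot\rho)(\gamma\cdot\zeta)$ for $\gamma\in\Gamma_0$.

Suppose that $M$ has infinite order in $\ZZ/p*\ZZ/p$ for all primes $p$ dividing $|G|$. We show by induction on $|G|$ that every $\rho\in\Hom(F,G)$ fixed by a power of $M$ has a finite orbit. Choose a central subgroup $Z$ of prime order. The reduction of $\rho$ modulo $Z$ has a finite orbit by induction, so its shift vector is periodic. Lift this vector to a periodic vector in $G^{\ZZ}$. This defines $\rho'\in\Hom(F,G)$, which has a finite orbit by the first part of the proof. We have $\rho=\rho'\zeta$ with $\zeta\in\Hom(F,Z)$, and a power of $M$ fixes $\zeta$. By Lemma~\ref{lem:linear}, $\zeta$ has a finite orbit, and hence so does $\rho$.

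Conversely, let $M$ have finite order in $\ZZ/p*\ZZ/p$ for a prime $p$ dividing $|G|$, and let $Z$ be central of order $p$. Choose a $T$-periodic $\rho'$ with $\rho'(F_n)=G$ for some $n$. Choose $\zeta\in\Hom(F,Z)$ which is trivial on $F_n$ and whose shift vector has exactly one non-trivial entry. A power of $M$ fixes both $\rho'$ and $\zeta$. Their product is surjective and not $T$-periodic, so its orbit is infinite.
\end{proof}

\begin{exa}[A counterexample of degree $3$]\label{exa:S3}
Define $\rho\colon F\to S_3$ by $\rho(u_k)=(1\,2\,3)$ for even $k$ and $\rho(u_k)=(1\,2)$ for odd $k$. Let $Y$ be the corresponding cover of degree $3$. Then $H^2=T^2\in\Gamma(Y)$. As $u_0=y_1$ and $u_{-1}=y_1y_2$, the element $\rho(y_1)$ is a $3$-cycle and $\rho(y_2)$ is a transposition. Hence $\rho(r_0)\neq1$, and $\Gamma(Y)$ has infinite index.
\end{exa}

\begin{rem}[Counterexamples are typical]
Let $G$ not be $2$-Engel, and let $\kappa<1$ be the proportion of pairs $(c,d)\in G^2$ with $[c,dcd^{-1}]=1$. If $\rho$ has a finite orbit, the equations $(T^k\cdot\rho)(r_0)=1$ constrain every pair of consecutive entries of its shift vector. So among the $|G|^n$ fixed points of $T^n$, the proportion with finite orbit is at most $\kappa^{\lfloor n/2\rfloor}$.
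\end{rem}

\section{Covers from finite braids}\label{sec:braids}

Fix an even number $n\geq4$. On $W_n=\langle x_1,\ldots,x_n\rangle\leq W$, consider
\[
A_n=\sigma_2\sigma_4\cdots\sigma_{n-2},\qquad B_n=\sigma_1\sigma_3\cdots\sigma_{n-1}.
\]
These braids correspond to the two multitwists along a finite chain of curves, as studied in \cite{Lei}. They define an action of $\Gamma_0$ on the finite set $\Hom(W_n,G)$ by $P_1*\eta=\eta\circ A_n$ and $P_2*\eta=\eta\circ B_n$. We compare it with the previous action, in which $\sigma_1$ occurs with exponent $3$. Put $B_*=\sigma_1\sigma_3\sigma_5\cdots$, so that $B=\sigma_1^2B_*$.

\begin{lem}[Folding the infinite chain]\label{lem:folding}
There is a retraction $\phi\colon W\to W_n$ with $\phi A=A_n\phi$ and $\phi B_*=B_n\phi$. For every $\eta\in\Hom(W_n,G)$, the sequence $(\eta(\phi(y_j)))_{j\geq1}$ is periodic.
\end{lem}

\begin{proof}
Let $D_j=A_n$ for even $j$ and $D_j=B_n$ for odd $j$. Extend $t_j=x_j$, $1\leq j\leq n$, to all $j\in\ZZ$ by the rule $D_j(t_{j+1})=t_j$. As $A_n$ fixes $x_1$ and $x_n$, we have $t_0=t_1$ and $t_n=t_{n+1}$. The indices $0,\ldots,n$ are regular. Applying Lemma~\ref{lem:reflection} alternately with $k=0$ and $k=n$ shows that all indices are regular. Hence $D_j(t_j)=t_jt_{j+1}t_j$ for all $j$, and $\phi(x_j)=t_j$ defines the required retraction.

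It also follows that $D_j(t_{j+1}t_{j+2})=(t_jt_{j+1})(t_{j+1}t_{j+2})(t_{j+2}t_{j+3})^{-1}$. So $\eta\mapsto(\eta(t_jt_{j+1}))_{j\in\ZZ}$ is an equivariant map from a finite set to $G^{\ZZ}$. Its values are periodic by Lemma~\ref{lem:sideways}.
\end{proof}

Let $\rho_\eta$ be the restriction of $\eta\circ\phi$ to $F$. If $\eta(x_j)=1$ for some $j\leq n$, then $\rho_\eta$ and $\eta$ have the same image. We call $\eta$ \emph{good} if $\eta(x_1)$ and $\eta(x_2)$ commute.

\begin{prop}[Comparison of the two actions]\label{prop:good}
Let $\eta\in\Hom(W_n,G)$.
\begin{enumerate}
\item[(a)] If $\eta$ is good, then $P\cdot\rho_\eta=\rho_{P*\eta}$ for $P\in\{P_1^{\pm1},P_2^{\pm1}\}$.
\item[(b)] The orbit of $\rho_\eta$ is finite if and only if $\gamma*\eta$ is good for all $\gamma\in\Gamma_0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\eta$ is good, then $\eta\phi\sigma_1^{\pm2}=\eta\phi$, so (a) follows from Lemma~\ref{lem:folding}. If all $\gamma*\eta$ are good, the orbit of $\rho_\eta$ is therefore finite.

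Otherwise, choose $\gamma$ of minimal word length such that $\eta'=\gamma*\eta$ is not good. By (a), $\rho_{\eta'}=\gamma\cdot\rho_\eta$. The sequence $g_j=\rho_{\eta'}(y_j)$ is periodic by Lemma~\ref{lem:folding}, and $g_1^2\neq1$ because $\eta'$ is not good. So $(g_1^3,g_2,g_3,\ldots)$ is not periodic, and the orbit is infinite by Proposition~\ref{prop:finite}.
\end{proof}

To keep track of the strands, rename the generators of $W_n$ as $\xi_a$, $a\in\ZZ/n$, where $x_{2k}=\xi_k$ and $x_{2k+1}=\xi_{-k}$. In particular, $x_1=\xi_0$ and $x_2=\xi_1$. For $\gamma\in\Gamma_0$, let $\psi_\gamma$ be the word in $A_n,B_n$ through which it acts, so that $\gamma*\eta=\eta\circ\psi_\gamma$ and $\psi_{\gamma\delta}=\psi_\delta\psi_\gamma$. We can write
\begin{equation}\label{eq:strands}
\psi_\gamma(\xi_a)=f_{\gamma,a}\,\xi_{\pi_\gamma(a)}\,f_{\gamma,a}^{-1},\qquad f_{\gamma,a}\in W_n .
\end{equation}
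Here $\pi_{P_1}(a)=-a$ and $\pi_{P_2}(a)=1-a$, so the $\pi_\gamma$ are exactly the symmetries of the $n$-gon $\ZZ/n$. Consequently, $(\gamma*\eta)(x_1)$ and $(\gamma*\eta)(x_2)$ are conjugates of $\eta(\xi_a)$ and $\eta(\xi_b)$ for two \emph{neighbors} $a=\pi_\gamma(0)$ and $b=\pi_\gamma(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:deck}]
Let $G$ be generated by a list of $n/2$ involutions, with repetitions allowed. Let $\eta$ send the $\xi_a$ with even $a$ to these involutions, and the $\xi_a$ with odd $a$ to $1$. One of any two neighbors is odd, so every $\gamma*\eta$ is good. By Proposition~\ref{prop:good}, the surjection $\rho_\eta\colon F\to G$ has a finite orbit.

A non-abelian finite simple group has even order by the Feit--Thompson theorem, and its involutions generate a normal subgroup, hence the whole group.
\end{proof}

For Theorem~\ref{thm:nofinite}, we allow one pair of neighbors to be non-trivial, and we control their commutator by linear algebra. The abelianization of $W_n$ is the $\FF_2$-vector space with basis $e_a$, $a\in\ZZ/n$. The element $f_{\gamma,a}$ in \eqref{eq:strands} is unique up to right multiplication by $\xi_{\pi_\gamma(a)}$. So its class $L_\gamma(a)$ in the abelianization is well defined modulo $e_{\pi_\gamma(a)}$.

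\begin{lem}[Parities of crossings]\label{lem:parity}
The classes $L_\gamma(a)$ have the following properties.
\begin{enumerate}
\item[(a)] If $\pi_\delta$ is trivial, then $L_{\gamma\delta^2}=L_\gamma$ for all $\gamma\in\Gamma_0$.
\item[(b)] For every odd $q$, there is $\delta\in\Gamma_0$ such that $\pi_\delta$ is trivial and $L_\delta(a)=e_{q-a}$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\psi_\delta$ to \eqref{eq:strands} gives
\[
L_{\gamma\delta}(a)=\pi_\delta\bigl(L_\gamma(a)\bigr)+L_\delta(\pi_\gamma(a)),
\]
where $\pi_\delta$ permutes the basis vectors. If $\pi_\delta$ is trivial, then $L_{\delta^2}=2L_\delta=0$, and (a) follows.

The automorphism $\sigma_j^2$ conjugates $x_j$ by $x_jx_{j+1}$ and $x_{j+1}$ by $x_j$. Hence $L_{P_2^2}(a)=e_{1-a}$. Write $q=2m+1$, choose $\gamma$ with $\pi_\gamma(a)=a-m$, and put $\delta=\gamma P_2^2\gamma^{-1}$. The formula above, applied to both sides of $\delta\gamma=\gamma P_2^2$, gives $\pi_\gamma(L_\delta(a))=e_{1+m-a}$. This is (b).
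\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofinite}]
Replace each element of $S$ by its square. Then $S\subset\Gamma_0$, and $\pi_\gamma$ is a rotation for every $\gamma\in S$ and every $n$. Let $\ell$ be the sum of the word lengths of the elements of $S$. Choose an even $n>4\ell+4$ and put $\Omega=\{3,5,\ldots,n-3\}$, so that $|\Omega|>2\ell$.

Let $G=\langle\alpha,\beta\mid\alpha^2=\beta^2=(\alpha\beta)^8=1\rangle$, and define $\chi\colon G\to\FF_2$ by $\chi(\alpha)=0$ and $\chi(\beta)=1$. If $g$ is $(\beta\alpha)^k$ or $(\beta\alpha)^k\alpha$, then $g\alpha g^{-1}=(\beta\alpha)^{2k}\alpha$, which commutes with $\alpha$ exactly when $k$ is even. Hence $g\alpha g^{-1}$ and $h\alpha h^{-1}$ commute if and only if $\chi(g)=\chi(h)$.

For a non-empty subset $\Sigma\subseteq\Omega$, to be chosen below, define $\eta\colon W_n\to G$ by
\[
\eta(\xi_0)=\eta(\xi_1)=\alpha,\qquad\eta(\xi_q)=\beta\quad(q\in\Sigma),\qquad\eta(\xi_a)=1\quad\text{otherwise}.
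\]
Then $\rho_\eta$ is surjective. Call $\gamma\in\Gamma_0$ \emph{critical} if $\pi_\gamma$ preserves $\{0,1\}$. As $0,1$ are the only neighbors on which $\eta$ is non-trivial twice, $\gamma*\eta$ is good whenever $\gamma$ is not critical. For critical $\gamma$, let $E_\gamma\in\FF_2^\Omega$ consist of the coordinates of $L_\gamma(0)+L_\gamma(1)$ indexed by $\Omega$. This vector is well defined and does not depend on $\Sigma$. By \eqref{eq:strands} and the previous paragraph,
\begin{equation}\label{eq:goodlinear}
\gamma*\eta\text{ is good}\quad\Longleftrightarrow\quad\sum_{q\in\Sigma}(E_\gamma)_q=0 .
\end{equation}

We now choose $\Sigma$. When the positive powers of $\gamma\in S$ are applied to $\eta$ letter by letter, the homomorphisms that occur are $\omega\gamma^k*\eta$, where $k\geq0$ and $\omega$ is a proper, possibly empty, suffix of $\gamma$. There are $\ell$ such pairs $(\gamma,\omega)$. Fix one, and let $o$ be the order of the rotation $\pi_\gamma$. The element $\omega\gamma^k$ is critical if and only if $\pi_\gamma^k$ maps the edge $\pi_\omega(\{0,1\})$ of the $n$-gon to $\{0,1\}$. This happens for at most one class of $k$ modulo $o$. By Lemma~\ref{lem:parity}(a) with $\delta=\gamma^o$, the vector $E_{\omega\gamma^k}$ depends only on $k$ modulo $2o$.

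Altogether, at most $2\ell$ different vectors $E_{\omega\gamma^k}$ occur. As $|\Omega|>2\ell$, some non-zero vector of $\FF_2^\Omega$ is orthogonal to all of them. Let $\Sigma$ be its support.

By \eqref{eq:goodlinear}, all $\omega\gamma^k*\eta$ are good. Proposition~\ref{prop:good}(a) then gives $\gamma^k\cdot\rho_\eta=\rho_{\gamma^k*\eta}$ for all $\gamma\in S$ and $k\geq0$. Since $\Hom(W_n,G)$ is finite, a positive power of $\gamma$ fixes $\rho_\eta$. So every element of $S$ virtually lifts to the normal cover $Y$ defined by $\rho_\eta$.

On the other hand, take $q\in\Sigma$ and $\delta$ as in Lemma~\ref{lem:parity}(b). Then $\delta$ is critical and $L_\delta(0)+L_\delta(1)=e_q+e_{q-1}$, where $q-1\notin\Omega$. By \eqref{eq:goodlinear}, $\delta*\eta$ is not good. By Proposition~\ref{prop:good}(b) and Lemma~\ref{lem:stab}, $\Gamma(Y)$ has infinite index.
\end{proof}

\begin{rem}[Remaining questions]
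We do not know whether the dihedral group in Theorem~\ref{thm:nofinite} can be replaced by every finite group that is not $2$-Engel. We also leave open which subgroups of finite index in $\Gamma(X)$ occur as Veech groups of finite covers.
\end{rem}

\end{document}
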